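\documentclass[prl,10pt,aps,twocolumn,floatfix,amssymb,amsmath]{revtex4-1}

\newcommand{\beqn}{\begin{eqnarray}}
\newcommand{\eeqn}{\end{eqnarray}}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\Tr}{{\mathrm{Tr}}\,}
\newcommand{\cF}{{\cal F}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\head}[1]{\vskip 3mm\noindent{\it #1}\\[1mm]}

\begin{document}

\title{The QCD vacuum in a strong magnetic field is an insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~N.~Chernodub [Phys.\ Rev.\ D 89 (2014) 018501] argues that neither the Vafa-Witten theorem nor the decay of $\rho$-meson correlators excludes a superconducting vortex state of the magnetized QCD vacuum. We exclude it by bounding the electromagnetic response itself. For lattice QCD with massive dynamical quarks we prove that the free energy density depends on a flux threading a box of length $L$ only through terms exponentially small in $L$. The London coefficient therefore vanishes at every coupling, temperature and magnetic field, with external or dynamical photons. We also bound the polarization tensor, disconnected diagrams included, and find that the cold vacuum is not even an Ohmic conductor. Finally, we prove a renormalization-group invariant inequality between the London coefficient and a pion correlator. It excludes superconductivity also when the continuum limit is taken before the infinite-volume limit, provided this correlator decays exponentially.
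\end{abstract}


\maketitle

\noindent
{\it Charged correlators and the vortex loophole.}\\[1mm]
Reference~\cite{Comment} defends the proposal~\cite{Chernodub} that a magnetic field $eB\gtrsim m_\rho^2$ condenses the charged $\rho$ mesons and makes the vacuum superconducting along the field. The proposal had been challenged by Hidaka and Yamamoto~\cite{HY}. They extended the Vafa-Witten argument~\cite{VW} to charged quark bilinears with any fixed spatial profile, bounded the $\rho^\pm$ mass from below by the masses of the connected neutral pions, and found no long-range order in quenched simulations.

The defense has two parts. First, the symmetry at stake is gauged, so that a Higgs mechanism could remove the forbidden Nambu-Goldstone boson (see also Ref.~\cite{Amend}). Second, the condensate would be threaded by fluctuating vortices, which wash out its phase and make charged correlators decay.

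The second point is a serious one. Fluctuations can destroy the phase order of an Abrikosov lattice~\cite{Moore}, although the lattice supports a supercurrent along the field~\cite{Teitel}. Later evidence against condensation again concerns charged correlators. The $\rho^\pm$ stays massive in simulations~\cite{Bali}, and the Vafa-Witten bound on the propagator forbids long-range order of charged composite fields even with dynamical photons, as noted for three-dimensional QED in Ref.~\cite{DNT}. Reviews have continued to record both positions~\cite{MS,Das}.

In this paper we study the response which defines a superconductor, so that no assumption about an order parameter or about the vortices is needed. Our results are the inequalities \eq{eq:main}, \eq{eq:Pi:bound}, \eq{eq:RG:F} and \eq{eq:RG:kappa}. All of them are exact on a finite lattice.

\head{Flux response of the vacuum.}
Take a lattice torus with even sides $L_1,\dots,L_4\ge4$, volume $V$ and spacing $a=1$. The temperature is $1/L_4$, and $L\equiv L_3$. We think of the magnetic field as pointing along the third axis, although the proofs never use this.

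A staggered quark of flavor $f$ has $N_c$ colors, mass $m_f>0$ and charge $q_f$ in units of $e$. Its hopping operators
\beqn
(T_j\psi)(x)=\eta_j(x)\,U_j(x)\,e^{iq_fA_j(x)}\,\psi(x+\hat\jmath)
\eeqn
are unitary. Here $\eta_j$ contains the staggered and boundary signs, $U_j$ are unitary (possibly smeared) gluon links, and $A_j$ is the electromagnetic potential multiplied by $e$. The Dirac operator with a twist $\varphi$ is
\beqn
D_f(\varphi)=\sum_{j\ne3}\frac{T_j-T_j^\dagger}{2}
+\frac{e^{i\varphi/L}T_3-e^{-i\varphi/L}T_3^\dagger}{2}.\quad
\label{eq:D}
\eeqn
For real $\varphi$ it satisfies
\beqn
D^\dagger=-D=\epsilon D\epsilon,\qquad \epsilon(x)=(-1)^{x_1+\dots+x_4},
\label{eq:eps}
\eeqn
so its nonzero eigenvalues form pairs $\pm i\lambda$ and $\det(D+m)>0$.

An Aharonov-Bohm flux $\theta$ through the third cycle shifts $A_3$ by $\theta/L$. The free energy density is
\beqn
\cF(\theta)&=&-\frac1V\ln\int dw(U,A)\,e^{W(\theta)},
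\label{eq:F}\\
W(\theta)&=&\sum_f\nu_f\ln\det\left[D_f(q_f\theta)+m_f\right].
\eeqn
The exponents $\nu_f>0$ are arbitrary: $\nu_f=1$ for unrooted and $\nu_f=1/4$ for rooted quarks. The bosonic weight $w$ is any probability measure independent of $\theta$. This covers every real gluon action and every external magnetic field, uniform or not. It also covers dynamical photons, in which case $w$ contains the Maxwell weight and we integrate over all modes of $A$ except the constant mode $\theta/L$ of $A_3$. Brackets $\langle\dots\rangle$ denote the normalized average with weight $dw\,e^{W}$, at $\theta=0$ unless indicated.

A state is superconducting along the third axis if its free energy remains sensitive to the flux in a large box~\cite{Flux},
\beqn
\cF(\theta)-\cF(0)\simeq\frac{\kappa\,\theta^2}{2L^2},\qquad
\kappa\equiv L^2\cF''(0),
\label{eq:London}
\eeqn
with a positive limit of $\kappa$. The helicity modulus $\kappa$ is the coefficient in the London equation $J_3=-\kappa A_3$. If the temperature is sent to zero first, it is Kohn's Drude weight~\cite{Kohn,SWZ}.

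This criterion detects the state of Ref.~\cite{Comment}. In a Ginzburg-Landau description, the term $|(\partial_3-iA_3)\rho|^2$ makes $\kappa$ proportional to the space average of $|\rho|^2$. This average, called $\rho_\infty^2$ in Ref.~\cite{Comment}, is unaffected by the winding of the phase around the vortices.

\head{Vanishing London coefficient.}
Let $\mu_f={\mathrm{arsinh}}\,m_f$, assume $\mu_fL\ge2$ for all flavors, and put
\beqn
\delta_l=10N_c\sum_f\nu_f|q_f|^l\,e^{-\mu_fL},\qquad l=0,1,2.
\label{eq:delta}
\eeqn
Our main result is that for every weight $w$, all $L_1,L_2,L_4$ and all real $\theta$,
\begin{equation}
\begin{gathered}
|\cF(\theta)-\cF(0)|\le\delta_0,\qquad |\cF'(\theta)|\le\delta_1,\\
-\delta_2-V\delta_1^2\le\cF''(\theta)\le\delta_2.
\end{gathered}
\label{eq:main}
\end{equation}
The constants $\delta_l$ depend neither on the magnetic field nor on the couplings or the temperature.

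The proof uses complex twists, that is, a chemical potential in the third direction. The link between the zeros of the determinant in this variable and insensitivity to a chemical potential is known from the Silver Blaze problem~\cite{Blaze}. Exponential insensitivity to a twist is also known for gapped lattice Hamiltonians~\cite{Watanabe}. We assume no gap, since the photon and the phonons of a vortex lattice would be massless.

Fix a flavor and a configuration $(U,A)$, and drop the index $f$. The matrix $D$ has size $N=N_cV$. For $\varphi=\varphi_0+isL$ with real $\varphi_0$ and $s$, the last term of Eq.~\eq{eq:D} is
\beqn
\frac{T-T^\dagger}{2}\cosh s-\frac{T+T^\dagger}{2}\sinh s,
\quad T=e^{i\varphi_0/L}T_3.\quad
\eeqn
Since $T$ is unitary, the Hermitian part of $D(\varphi)+m$ is at least $m-|\sinh s|$. In the strip $|{\mathrm{Im}}\,\varphi|<\mu L$ all $N$ eigenvalues of $D(\varphi)+m$ therefore lie in the open right half-plane. With the principal branch of the logarithm, the function
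\beqn
h(\varphi)=\Tr\ln\left[D(\varphi)+m\right]
\eeqn
is holomorphic in this strip and obeys
\beqn
|{\mathrm{Im}}\,h(\varphi)|\le\pi N/2.
\label{eq:Imh}
\eeqn
On the real axis $h$ is real and equals $\ln\det(D+m)$. It has period $2\pi$, because $D(\varphi+2\pi)=e^{-2\pi ix_3/L}D(\varphi)e^{2\pi ix_3/L}$.

Hence $h(\varphi)=\sum_nh_ne^{in\varphi}$ throughout the strip, with $h_{-n}=h_n^*$, and
\beqn
{\mathrm{Im}}\,h(\varphi_0+isL)=i\sum_nh_n\sinh(nsL)\,e^{in\varphi_0}.
\eeqn
If a real periodic function is bounded by $b$, its Fourier coefficients with $n\ne0$ are bounded by $2b/\pi$, since $2/\pi$ is the mean of $|\cos|$. Using Eq.~\eq{eq:Imh} and letting $s\to\mu$, we get
\beqn
|h_n|\le\frac{N}{\sinh(|n|\mu L)},\qquad n\ne0.
\label{eq:hn}
\eeqn

For $x\ge2$ and $n\ge1$ one has $1/\sinh nx\le2e^{-nx}/(1-e^{-4})$, and so
\beqn
\sum_{n\ge1}\frac{1}{\sinh nx}\le2.4\,e^{-x},\quad
\sum_{n\ge1}\frac{n^2}{\sinh nx}\le3.6\,e^{-x}.\quad
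\eeqn
Thus for real $\varphi$ each of $|h(\varphi)-h(0)|$, $|h'(\varphi)|$ and $|h''(\varphi)|$ is at most $10Ne^{-\mu L}$. Summing over flavors gives, in every configuration,
\beqn
|W(\theta)-W(0)|\le V\delta_0,\quad |W^{(l)}(\theta)|\le V\delta_l
\label{eq:W}
\eeqn
for $l=1,2$. As $w$ is positive, the first estimate proves the first bound in Eq.~\eq{eq:main}. The others follow from $V\cF'=-\langle W'\rangle_\theta$ and
\beqn
V\cF''=-\langle W''\rangle_\theta
-\left[\langle W'^2\rangle_\theta-\langle W'\rangle_\theta^2\right],
\label{eq:var}
\eeqn
where the variance lies between $0$ and $V^2\delta_1^2$. This completes the proof.

Equation~\eq{eq:main} is incompatible with the London behavior~\eq{eq:London} and with any other power law in $L$. It gives $\kappa\le L^2\delta_2$ for every shape of the box, including $L_4\to\infty$, and $\kappa\to0$ whenever $V$ grows as a power of $L$. The persistent current density $-L\cF'$ is exponentially small too. Since the integral~\eq{eq:F} contains all arrangements of vortices, the conclusion applies to a vortex crystal, glass or liquid alike.

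The strip used above cannot be widened: for free quarks with periodic boundary conditions the determinant vanishes at $\varphi=\pm i\mu L$.

\head{Dynamical photons, quenching and other quark actions.}
With dynamical photons, $\cF$ is the exact effective potential of the constant mode $A_3=\theta/L$. The Higgs mechanism invoked in Ref.~\cite{Comment} would give this mode a mass term $m_\gamma^2A_3^2/(2e^2)$. By Eq.~\eq{eq:main} the potential is flat up to exponentially small terms, so no such mass is generated.

In the quenched theory the quark free energy is $-V^{-1}\int dw\,W$. By Eq.~\eq{eq:W} it obeys the same bounds. The quenched crossover suggested in Ref.~\cite{Comment} therefore cannot lead to a superconducting state.

The proof needs only gauge covariance, a spectrum symmetric under complex conjugation at real $\varphi$, and a holomorphic $D(\varphi)+m$ with positive Hermitian part in a strip. It extends to two other actions.

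For Wilson quarks, direction $j$ contributes $1-X_j$ to $D$, with the unitary operator
$X_j=\frac12(1-\gamma_j)T_j+\frac12(1+\gamma_j)T_j^\dagger$
(no staggered signs). An imaginary part $sL$ of the twist changes $X_3$ by an operator of norm $d=e^{|s|}-1$. The Hermitian part of $D+m$ is then at least $m-d$. For positive bare masses Eq.~\eq{eq:main} holds with $N_c\to4N_c$ and $\mu_f=\ln(1+m_f)$.

For overlap quarks, $D=1+\gamma_5\,{\mathrm{sign}}H$. Suppose that the Hermitian Wilson kernel obeys $|H|\ge g>0$ for all real twists and all configurations in the support of $w$, as it does when all plaquettes are sufficiently close to unity~\cite{HJL}. The principal-value integral ${\mathrm{sign}}H=\pi^{-1}\int dt\,(H+it)^{-1}$ continues $D$ to complex twists. For $d\le g/2$ the resolvent identity bounds the change of $D$ by $\pi^{-1}\int dt\,2d/(g^2+t^2)=2d/g$. For $0<m_f\le1$, Eq.~\eq{eq:main} then holds with $N_c\to4N_c$ and $\mu_f=\ln(1+gm_f/2)$.

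In the rest of the paper we use staggered quarks.

\head{Polarization tensor and conductivity.}
Superconductivity can also be defined by the response to a slowly varying external field in infinite volume~\cite{SWZ}. Label the lines parallel to the third axis by $r=(x_1,x_2,x_4)$, and shift $A_3$ by $\alpha_r$ on the line $r$. For a lattice momentum $k=(k_1,k_2,k_4)$, the $33$ component of the polarization tensor is
\beqn
\Pi(k)=\sum_{r,r'}\cos[k\cdot(r-r')]\,
\frac{\partial^2\cF}{\partial\alpha_r\partial\alpha_{r'}}\bigg|_{\alpha=0}.
\eeqn
It includes the contact term and the disconnected diagrams, and $\Pi(0)=\kappa$. Let $S=(D+m)^{-1}$ and $R=S^\dagger S=(m^2-D^2)^{-1}$. We claim that
\beqn
\Pi(k)&\le&L^2\delta_2+\chi\left(|k_1|+|k_2|+|k_4|\right)^2,
\label{eq:Pi:bound}\\
\chi&=&\sum_f\frac{\nu_fq_f^2}{2V}\langle\Tr R_f^2\rangle
\le\sum_f\frac{\nu_fq_f^2N_c}{2m_f^4}.
\label{eq:chi}
\eeqn

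As in Eq.~\eq{eq:var}, the matrix $V\partial_r\partial_{r'}\cF$ equals $-\langle\partial_r\partial_{r'}W\rangle$ minus the covariance matrix of the real variables $\partial_rW$. The latter is the disconnected part. The kernel $\cos[k\cdot(r-r')]$ is positive semidefinite, so this part can only lower $\Pi$, however long its range may be.

It remains to bound $K_{rr'}=-\partial_r\partial_{r'}\ln\det(D+m)$ for one flavor. Let $P_r$ project on the line $r$. Then $\partial_rD=q\Gamma P_r$, where $\Gamma=i(T_3+T_3^\dagger)/2$ commutes with $P_r$ and $\|\Gamma\|\le1$. For $r\ne r'$ we have, as in Weingarten's inequality~\cite{Weingarten},
\beqn
|K_{rr'}|=q^2\left|\Tr S\Gamma P_rS\Gamma P_{r'}\right|
\le q^2\|P_rSP_{r'}\|_2^2.
\eeqn
Here $\|X\|_2^2=\Tr X^\dagger X$, and we used $S^\dagger=\epsilon S\epsilon$. Moreover $\sum_{r,r'}K_{rr'}=-q^2L^2h''(0)$. Writing $\cos=1-(1-\cos)$ and $u=e^{ik\cdot r}$, we obtain
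\beqn
&&\sum_{r,r'}\cos[k\cdot(r-r')]\,K_{rr'}\nonumber\\
&&\qquad\le q^2L^2|h''(0)|+\frac{q^2}{2}\,\|[u,S]\|_2^2.
\eeqn
Now $[u,S]=-S[u,D]S$ and $\|[u,D]\|\le|k_1|+|k_2|+|k_4|$. H\"older's inequality gives $\|[u,S]\|_2^2\le\|[u,D]\|^2\,\Tr R^2$. Summing over flavors and averaging proves Eq.~\eq{eq:Pi:bound}. The estimate in Eq.~\eq{eq:chi} follows from $R\le m^{-2}$.

In infinite volume $\Pi$ is thus bounded above by a multiple of $k^2$. A superconductor would have $\Pi\to\kappa>0$ as $k\to0$, and an Ohmic conductor at zero temperature would have $\Pi(0,0,k_4)\simeq\sigma|k_4|$. Both are excluded. If the optical conductivity $\sigma(\omega)\ge0$ of the cold vacuum is defined by the Kubo representation
\beqn
\Pi(0,0,k_4)=\frac2\pi\int_0^\infty d\omega\,
\frac{k_4^2\,\sigma(\omega)}{\omega^2+k_4^2},
\eeqn
then dividing by $k_4^2$ and letting $k_4\to0$ yields
\beqn
\frac2\pi\int_0^\infty d\omega\,\frac{\sigma(\omega)}{\omega^2}\le\chi.
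\label{eq:sumrule}
\eeqn
The static dielectric constant along the field is therefore at most $1+e^2\chi$. In particular, the field-induced conductivity reported from quenched overlap simulations at $T\approx0.4\,T_c$~\cite{Buividovich} has no zero-temperature counterpart in the present theory.

Free quarks show that the bound is of the right size. With $B$ including the factor $e$, their lowest Landau level contributes $N_cq^2|qB|/(12\pi^2m^2)$ to the left side of Eq.~\eq{eq:sumrule}~\cite{MS}, and $N_cq^2|qB|/(8\pi^2m^2)$ to $\chi$. At $m=0$ this level conducts perfectly, so the assumption $m_f>0$ cannot be dropped.

\head{Pion correlator and the continuum limit.}
In physical units the constants $\delta_l$ carry a factor $a^{-4}$, and the bare masses vanish as a power of $1/\ln(1/a)$. Equation~\eq{eq:main} thus remains effective if the volume is sent to infinity first, or if $L$ grows faster than a suitable power of $\ln(1/a)$. It says nothing if $a\to0$ at fixed $L$. The condensate bound of Ref.~\cite{HY}, which contains the inverse bare mass, has the same weakness. We now derive a bound in which no renormalization factor appears.

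Fix a flavor and consider a valence quark with its charge, with mass $M>0$ and twist $\varphi$, in the untwisted ensemble. Let $b$ be a unit source of definite color at a site $y$, and let $Q$ project on the slice $x_3=y_3+L/2$. A gauge transformation moves the whole twist to the links leaving this slice:
\beqn
D_\varphi=D(0)+\frac{e^{i\varphi}-1}{2}\,QT_3
-\frac{e^{-i\varphi}-1}{2}\,T_3^\dagger Q.\quad
\eeqn
With $\bar\varphi=(\varphi+\varphi')/2$ we have
\beqn
D_\varphi-D_{\varphi'}&=&2i\sin\frac{\varphi-\varphi'}{2}\,\cJ,
\label{eq:dD}\\
\cJ&=&\frac12\left(e^{i\bar\varphi}QT_3+e^{-i\bar\varphi}T_3^\dagger Q\right).
\eeqn
Put $\psi_\varphi=(D_\varphi+M)^{-1}b$ and $R_\varphi=[M^2-D(\varphi)^2]^{-1}$, and define
\beqn
C(\varphi,\varphi')&=&\frac MV\sum_b
\left\langle\psi_\varphi^\dagger\,\cJ\,\psi_{\varphi'}\right\rangle,
\label{eq:C}\\
\Phi(\varphi,\varphi')&=&2\sin\frac{\varphi-\varphi'}{2}\;
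{\mathrm{Im}}\,C(\varphi,\varphi'),
\label{eq:Phi}\\
\Omega(\varphi)&=&\frac{M^4}{V}\left\langle\Tr R_\varphi^2\right\rangle.
\label{eq:Omega}
\eeqn
The sum runs over all sites and colors, each source with its own slice. By Eq.~\eq{eq:eps}, $C$ is the connected correlator of $M$ times the pseudoscalar density $\epsilon$ with the axial current $\epsilon\cJ$, at distance $L/2$ and zero transverse momentum. It describes a neutral pion made of two valence quarks with twists $\varphi$ and $\varphi'$.

Write $\Omega=\Omega(0)$, $\Phi_0=\Phi(q_f\theta,0)$ and
$\Phi_l=-\frac12\partial_\varphi^l\partial_{\varphi'}^l\Phi(0,0)$ for $l=1,2$.
These depend on $f$ and $M$. We claim that they are nonnegative and that
\beqn
\cF(\theta)-\cF(0)&\le&\sum_f\nu_f\!\int_{m_f}^\infty\!\frac{dM}{M}
\left[2\sqrt{\Omega\Phi_0}+\Phi_0\right],\qquad
\label{eq:RG:F}\\
\frac{\kappa}{2L^2}&\le&\sum_f\nu_fq_f^2\!\int_{m_f}^\infty\!\frac{dM}{M}
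\left[\sqrt{\Omega\Phi_2}+\Phi_1\right].\qquad
\label{eq:RG:kappa}
\eeqn

The first step is a Ward identity. The difference $v=\psi_\varphi-\psi_{\varphi'}$ solves
$(D_\varphi+M)v=-(D_\varphi-D_{\varphi'})\psi_{\varphi'}$.
Multiply by $v^\dagger$ and take the real part. Both $D_\varphi$ and $D_\varphi-D_{\varphi'}$ are anti-Hermitian, so
\beqn
M\,v^\dagger v=-{\mathrm{Re}}\,
\psi_\varphi^\dagger(D_\varphi-D_{\varphi'})\psi_{\varphi'}.
\eeqn
In terms of the Hilbert norm
$\|\psi\|_*^2=(M^2/V)\sum_b\langle\psi^\dagger\psi\rangle$,
Eqs.~\eq{eq:dD}--\eq{eq:Phi} then give
\beqn
\Phi(\varphi,\varphi')=\|\psi_\varphi-\psi_{\varphi'}\|_*^2.
\label{eq:Ward}
\eeqn
Taking mixed derivatives, we find $\Phi_l=\|\partial_\varphi^l\psi_0\|_*^2$ for $l=1,2$. Thus the correlator at the single distance $L/2$ controls the effect of the twist on the propagator everywhere.

Next, let $P$ project on the sites with the parity of $y$. We have $\psi_\varphi=(M-D_\varphi)(M^2-D_\varphi^2)^{-1}b$, and $D_\varphi$ reverses the parity. Hence $P\psi_\varphi=M(M^2-D_\varphi^2)^{-1}b$. The norm of this vector is gauge invariant, and therefore $\Omega(\varphi)=\|P\psi_\varphi\|_*^2$. The triangle and Cauchy-Schwarz inequalities now imply
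\beqn
\Omega(q_f\theta)-\Omega(0)&\le&2\sqrt{\Omega\Phi_0}+\Phi_0,
\label{eq:dOmega}\\
\Omega''(0)&\le&2\sqrt{\Omega\Phi_2}+2\Phi_1.
\label{eq:ddOmega}
\eeqn

To reach the determinant we use, for $z,z'\ge0$,
\beqn
\frac12\ln\frac{z+m^2}{z'+m^2}&=&\int_m^\infty dM\,M(M^2-m^2)\nonumber\\
&&\times\left[\frac{1}{(z'+M^2)^2}-\frac{1}{(z+M^2)^2}\right].\qquad
\eeqn
Both sides vanish at $z=z'$ and have the same $z$ derivative. Since $h(\varphi)=\frac12\Tr\ln[m^2-D(\varphi)^2]$, summation over the eigenvalues gives
\beqn
\frac{\langle h(0)-h(\varphi)\rangle}{V}
&=&\int_m^\infty\frac{dM}{M}\left(1-\frac{m^2}{M^2}\right)\nonumber\\
&&\times\left[\Omega(\varphi)-\Omega(0)\right].
\label{eq:h:Omega}
\eeqn
We may differentiate under the integral, because on a finite lattice the derivatives of $\Omega(\varphi)$ are $O(M^{-2})$.

Finally, Jensen's inequality gives $\cF(\theta)-\cF(0)\le\langle W(0)-W(\theta)\rangle/V$, and Eq.~\eq{eq:var} gives $\kappa\le-L^2\langle W''(0)\rangle/V$. Inserting Eqs.~\eq{eq:h:Omega}, \eq{eq:dOmega} and \eq{eq:ddOmega} and using $0\le1-m^2/M^2\le1$ proves Eqs.~\eq{eq:RG:F} and \eq{eq:RG:kappa}.

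By standard renormalization theory, every ingredient of these bounds is a renormalization-group invariant. The measure $dM/M$ is unchanged by mass renormalization. The partially conserved axial current and the product of $M$ with the pseudoscalar density need no renormalization~\cite{KS}, and in $C$ they are a distance $L/2$ apart. In $\Omega$ the factor $M^4$ cancels the multiplicative renormalization of the spectral sum, as for the sums of Ref.~\cite{GL}. The remaining short-distance part is proportional to $\int^{1/a}(dk/k)\,\bar M^4(k)$. It converges in QCD with $N_f$ flavors, where the running mass obeys $\bar M^4(k)\propto(\ln k)^{-48/(33-2N_f)}$.

To draw a conclusion for $a\to0$ at fixed $L$ we need a hypothesis, which we do not prove. Suppose that in physical units, uniformly in $a$, in the twists, in large $L$ and in $t=M/m_f\ge1$,
\beqn
\Omega\le c\,t^p,\quad
|\partial_\varphi^l\partial_{\varphi'}^{l'}C|
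\le c\,(tL)^p\,e^{-E_0(1+\ln t)L/2}\quad
\label{eq:hyp}
\eeqn
for $0\le l,l'\le2$ and some positive $c$, $p$ and $E_0$. This says that the connected neutral pion is massive and that its mass grows at least logarithmically with the valence mass. Simulations do find these pions massive in fields well beyond $eB=m_\rho^2$~\cite{Bali,Ding}.

Under Eq.~\eq{eq:hyp} the mass integrals are controlled by
$\int_1^\infty dt\,t^{p-1-E_0L/4}=(E_0L/4-p)^{-1}$.
The right sides of Eqs.~\eq{eq:RG:F} and \eq{eq:RG:kappa} are then at most a power of $L$ times $e^{-E_0L/4}$, uniformly in $a$. The London behavior~\eq{eq:London} is again excluded. The hypothesis concerns only electrically neutral operators, which do not carry the phase of a charged condensate.

\head{Conclusions.}
Reference~\cite{Comment} maintained that a superconducting vortex state of the magnetized vacuum escapes the known analytical and numerical constraints. We have shown that lattice QCD with massive quarks has no such equilibrium state. At any magnetic field:
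\begin{itemize}
\item[(i)] the flux dependence of the free energy is exponentially small, so that there is no London coefficient, no persistent current and no Higgs potential for the photon zero mode;
\item[(ii)] the polarization tensor along the field is bounded above by a multiple of $k^2$, so that the cold vacuum is an insulator;
\item[(iii)] the London coefficient is bounded by renormalization-group invariant pion correlators.
\end{itemize}
These statements are unconditional on the lattice. Only the use of (iii) for a continuum limit at fixed volume relies on Eq.~\eq{eq:hyp}.

Our bounds do not forbid a crossover or a transition with a neutral order parameter. They do not apply to Wilson quarks of negative bare mass, at nonzero chemical potential or vacuum angle, or to theories with elementary charged bosons, such as effective $\rho$-meson models and the electroweak theory~\cite{EW}. An effective model that predicts a superconducting QCD vacuum is thus in conflict with a constraint of the underlying quark theory.

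\end{document}
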